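\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\n}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\supp}{supp}
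\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}

\title{Homotopy Epimorphisms from $C^*$-algebras\\ with Arbitrary Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how far the correspondence between homotopy epimorphisms and closed immersions extends when nothing is assumed about the target. We prove that every epimorphism from a $C^*$-algebra, commutative or not, to a Banach algebra is surjective and is a homotopy epimorphism. For derived targets of $\rC(X,k)$, the correspondence holds over every complete non-Archimedean field, and fails over $\R$ and $\C$ whenever $X$ is infinite. In the latter case we classify the derived closed immersions by families of open subsets, and we construct a derived localisation which is not surjective on cohomology. In all cases, a family of derived localisations is a cover precisely when finitely many of their supports cover $X$.
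\end{abstract}

\tableofcontents

\section{Introduction}

In derived analytic geometry, the open subspaces attached to a Banach algebra $A$ are given by homotopy epimorphisms, i.e.\ morphisms $A \to B$ for which $B \Lt_A B \to B$ is an isomorphism (cf.\ \cite{BK17}). F.\ Bambozzi and T.\ Mihara studied this notion in \cite{BM21a} for the algebra $\rC(X,k)$ of continuous functions on a compact Hausdorff space. There $k$ is $\R$, $\C$, a finite field or a local field, and the spaces are totally disconnected in the last two cases. They proved that $\rC(X,k) \to \rC(Y,k)$ is a homotopy epimorphism exactly when $Y \to X$ is a closed immersion, and that derived Tate's acyclicity characterises finite closed covers. In \cite{BM21b}, they obtained the same results for coefficients in a discrete Banach ring.

\vspace{0.1in}
Both papers assume that the target is again an algebra of continuous functions. The homotopy Zariski topology, however, involves all Banach algebras and even simplicial ones. The statement one would like to have is therefore the following:
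\begin{itemize}
\item[$(*)$] Every homotopy epimorphism from $\rC(X,k)$ is the restriction to a closed subset.
\end{itemize}
We settle $(*)$ over $\R$, $\C$ and every complete non-Archimedean field.

\vspace{0.1in}
For targets which are Banach algebras, $(*)$ is true (Corollary \ref{Banach targets}), and commutativity is not needed. We show in Theorem \ref{noncommutative} that every epimorphism from a $C^*$-algebra to a Banach algebra is surjective. When the target is a $C^*$-algebra, this is due to G.\ A.\ Reid \cite{Rei70} and to K.\ H.\ Hofmann and K.-H.\ Neeb \cite{HN95}. A general target has neither an involution nor a given action on a Hilbert space, and the main step is to construct such an action.

\vspace{0.1in}
For derived targets, the answer depends on the field. If $k$ is non-Archimedean, then $(*)$ is true, with no assumption of local compactness or spherical completeness (Theorem \ref{support}). If $k$ is $\R$ or $\C$, then $(*)$ is false for every infinite $X$ (Corollary \ref{many}). The simplest counterexample is the complex $\ell^1 \to c$, over the algebra $c$ of convergent sequences. We show in Theorem \ref{classification} that the derived closed immersions are exactly the $\ell^1$-Koszul complexes of families of open subsets. F.\ Hebestreit and P.\ Scholze \cite{HS24} classified such objects over a connective ring by idempotent ideals, and J.\ Liang \cite{Lia26} extended their result to tensor categories with a t-structure. Our contribution is the explicit determination of these objects for $\rC(X,k)$. One might still hope that every derived localisation is a derived closed immersion, and Theorem \ref{nonclosed} disproves this as well.

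\vspace{0.1in}
The description of covers survives all these examples. By Theorem \ref{support}, every derived localisation contains a largest closed subset of $X$, and finitely many localisations satisfy derived Tate's acyclicity if and only if these subsets cover $X$. We do not classify the Archimedean localisations which are not derived closed immersions. All derived statements concern bounded above complexes of Banach modules, as in \cite{BM21a}.

\vspace{0.1in}
The paper is arranged as follows. In \S \ref{Preliminaries}, we fix conventions and collect elementary tools. In \S \ref{Epimorphisms}, we treat Banach targets, first for $C^*$-algebras and secondly for other coefficients. In \S \ref{Covers}, we prove the results on supports and covers, together with the non-Archimedean case of $(*)$. In \S \ref{Archimedean}, we first classify derived closed immersions over $\R$ and $\C$, and secondly construct a localisation which is not one. In \S \ref{Descent}, we give an application to descent, which also corrects part of the descent theorem of \cite{BM21a}.

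\section{Preliminaries}
\label{Preliminaries}

Let $k$ be $\R$ or $\C$ (the \emph{Archimedean case}), or a field complete for a non-Archimedean, possibly trivial, absolute value (the \emph{non-Archimedean case}). In the latter case all norms are ultrametric, and a sum of norms means the maximum of a family tending to $0$. Algebras are unital, homomorphisms are bounded, and norms of algebras and modules are submultiplicative. The symbol $\otimes$ denotes the completed projective tensor product. Complexes are cohomological and bounded above.

\subsection{Banach modules}

Let $A$ be a Banach $k$-algebra. For a set $S$ with positive weights $(r_\alpha)$ and a Banach module $N$, let $\ell(S,N)$ be the module of families $(n_\alpha)_{\alpha \in S}$ normed by $\sum_\alpha r_\alpha \n{n_\alpha}$. In the Archimedean case we take $r_\alpha = 1$. We call $\ell(S,A)$ \emph{free}. Tensoring it with $N$ over $A$ gives $\ell(S,N)$.

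\vspace{0.1in}
A complex is \emph{strictly exact in degree $n$ with constant $C$} if every cycle $z$ of degree $n$ equals $dw$ for some $w$ with $\n{w} \leq C \n{z}$. It is \emph{acyclic} if it is strictly exact in each degree. A module is \emph{flat} if tensoring with it preserves acyclicity. We use the following standard facts on the derived category $\Der^-(A)$ (cf.\ \cite{Sch99} and the preliminaries of \cite{BM21a}). Every object has a free model, i.e.\ is represented by a complex of free modules. Morphisms from a free model are homotopy classes of chain maps. A bounded above double complex with acyclic columns has an acyclic total complex. Hence $\Lt_A$ can be computed from a flat model of either factor.

\vspace{0.1in}
We write $\rH^n$ for the cohomology of the underlying complex of vector spaces. In the Archimedean case, exactness is automatically strict by the open mapping theorem. In that case, $\Der^{\leq n}$ denotes the class of objects with $\rH^i = 0$ for $i > n$, or equivalently with a free model in degrees $\leq n$. For commutative $A$, we have $\Der^{\leq m} \Lt_A \Der^{\leq n} \subset \Der^{\leq m+n}$.

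\begin{lmm}
\label{iteration}
Suppose that for every cycle $z$ of degree $n$ there is a $w$ with $\n{w} \leq C \n{z}$ and $\n{z - dw} \leq \frac{1}{2} \n{z}$. Then the complex is strictly exact in degree $n$ with constant $2C$.
\end{lmm}

\begin{proof}
Apply the hypothesis to the cycle $z - dw$, repeat, and sum the resulting series.
\end{proof}

We also need a form of the Hahn--Banach theorem valid over every $k$ (cf.\ \cite{vR78} Theorem 3.16, and \cite{Ing52} for the trivial absolute value).
\begin{itemize}
\item[(HB)] Given a non-zero vector $v$ and a countable subset of a Banach space, there is a functional $\tau$ on a closed subspace containing both, such that $\tau(v) = 1$ and $\n{\tau} \leq 2/\n{v}$.
\end{itemize}
Applying two such functionals to a finite presentation of $v \otimes v'$, we obtain
\begin{equation}
\label{cross}
\n{v \otimes v'} \geq \tfrac{1}{4} \n{v} \, \n{v'}
\end{equation}
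in any tensor product over $k$.

\subsection{Approximate units}

The next lemma is a variant of the classical relation between approximate units and flatness (cf.\ \cite{Hel89} and the flatness criterion in \cite{BM21a}). Its proof uses no duality.

\begin{lmm}
\label{unit}
Let $I \subset A$ be a closed two-sided ideal with an approximate unit $(u_\lambda)$ of norm $\leq 1$. For a left module $M$, let $IM$ denote the closed submodule $\{m \mid u_\lambda m \to m\}$.
\begin{itemize}
\item[(i)] We have $I \otimes_A M = IM$ and $(A/I) \otimes_A M = M/IM$ isometrically.
\item[(ii)] If a complex $M$ is strictly exact in degree $n$ with constant $C$, then so is $IM$ with constant $2C$.
\item[(iii)] The modules $I$ and $A/I$ are flat, and $A \to A/I$ is a homotopy epimorphism.
\item[(iv)] For ideals $I_1,\dots,I_n$ of this kind, $I_1 \otimes_A \cdots \otimes_A I_n = I_1 \cap \cdots \cap I_n$.
\end{itemize}
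\end{lmm}

\begin{proof}
A finite sum $\sum a_i \otimes m_i$ in $I \otimes_A M$ is the limit of $u_\lambda \otimes \sum a_i m_i$. Hence the multiplication $I \otimes_A M \to M$ is an isometry onto $IM$. This gives (i), and (iv) follows by induction. If $z = dw$ is a cycle of $IM$, then $u_\lambda w \in IM$ and $d(u_\lambda w) \to z$, so Lemma \ref{iteration} gives (ii). Thus $I$ is flat, and so is $A/I$ by the sequence $0 \to IM \to M \to M/IM \to 0$. Finally $(A/I) \Lt_A (A/I) = (A/I) \otimes_A (A/I) = A/I$.
\end{proof}

Throughout, $X$ is a compact Hausdorff space, assumed totally disconnected in the non-Archimedean case, and $\rC(X) = \rC(X,k)$. For a closed $K \subset X$, let $I_K$ be the ideal of functions vanishing on $K$. Then $\rC(X)/I_K = \rC(K)$ by Tietze's theorem and its non-Archimedean version in \cite{BM21a}. Lemma \ref{unit} applies to $I_K$, with an approximate unit of $[0,1]$-valued (resp.\ $\{0,1\}$-valued) functions vanishing near $K$. We put $\fm_x = I_{\{x\}}$ and $M_x = M/\fm_x M$, and write $m_x$ for the image of $m \in M$ in $M_x$.

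\subsection{Derived localisations}

Let $A$ be commutative. A \emph{derived localisation} of $A$ is a morphism $\eta \colon A \to E$ in $\Der^-(A)$ such that $\eta \Lt_A E$ is an isomorphism. This is the usual notion of a tensor idempotent (cf.\ \cite{BF11}). Every homotopy epimorphism to a commutative Banach algebra, simplicial Banach algebra or bounded above dg Banach algebra gives one, since the multiplication is a left inverse of $\eta \Lt_A E$. Isomorphisms of localisations are always taken under $A$.

\vspace{0.1in}
We denote the fibre of $\eta$ by $\epsilon \colon J \to A$. The defining condition is then $J \Lt_A E = 0$. For a second localisation $E'$ with fibre $J'$, we have
\begin{equation}
\label{compare}
J \Lt_A E' = 0 = J' \Lt_A E \quad \Longrightarrow \quad E \cong E \Lt_A E' \cong E'.
\end{equation}

Take free models of $E$ and $J$, and let $e \in E^0$ be the cycle $\eta(1)$. There are chain maps $m \colon E \otimes_A E \to E$ and $\Delta \colon J \to J \otimes_A J$ such that $m(e \otimes \cdot)$ and $(\epsilon \otimes J)\Delta$ are homotopic to the identity. Thus $y = m(e \otimes y) + dhy$ for all cycles $y$ of $E$, with a fixed homotopy $h$. For $a \in A$ and $w \in E^{-1}$, this gives
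\begin{equation}
\label{basic}
a y = m\bigl((ae - dw) \otimes y\bigr) + d\bigl(m(w \otimes y) + a h y\bigr).
\end{equation}
These data pass to any quotient of $A$ without increase of norms.

\vspace{0.1in}
A family of localisations is a \emph{derived cover} if some finite subfamily $E_1,\dots,E_n$ satisfies derived Tate's acyclicity. We use the alternating Tate--\v{C}ech complex
\[
A \to \bigoplus_i E_i \to \bigoplus_{i<j} E_i \Lt_A E_j \to \cdots,
\]
which is the tensor product of the two-term complexes $A \to E_i$. Its total complex is acyclic if and only if $J_1 \Lt_A \cdots \Lt_A J_n = 0$. For quotients of a non-commutative algebra we use the same tensor product. Non-derived Tate's acyclicity is defined with $\otimes_A$ in place of $\Lt_A$.

\section{Epimorphisms versus closed immersions}
\label{Epimorphisms}

In this section the target is a Banach algebra.

\subsection{Arbitrary $C^*$-algebras}

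Here $k = \C$, and no algebra is assumed commutative.

\begin{thm}
\label{noncommutative}
Let $\pi \colon A \to B$ be a homomorphism from a $C^*$-algebra to a Banach algebra. The following are equivalent:
\begin{itemize}
\item[(i)] The map $\pi$ is an epimorphism in the category of Banach algebras.
\item[(ii)] The multiplication $B \otimes_A B \to B$ is an isomorphism.
\item[(iii)] The map $\pi$ is a homotopy epimorphism.
\item[(iv)] The map $\pi$ is surjective.
\end{itemize}
Moreover, finitely many such maps satisfy derived Tate's acyclicity, or equivalently Tate's acyclicity, if and only if their kernels have zero intersection.
\end{thm}

The proof rests on two lemmata. Given a representation $H$ of $A$, we call a bounded $A$-bimodule map $\sigma \colon B \to \mathscr{B}(H)$ with $\sigma(1) = 1$ an \emph{expectation}. The compression in the first proof follows the idea of excision of pure states in \cite{AAP86}.

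\begin{lmm}
\label{expectation}
If $\pi$ is injective, then the universal representation of $A$ admits an expectation.
\end{lmm}

\begin{proof}
We first recall that $\n{\pi(a)} \geq \n{a}$ for $a \geq 0$ (cf.\ \cite{Kap49}). Otherwise, take $\n{\pi(a)} < \theta < \n{a}$ and a continuous $f$ vanishing on $[0,\theta]$ with $f(\n{a}) = 1$. Then $f(a) = a^n f_n(a)$ with $\n{f_n(a)} = O(\theta^{-n})$. Hence $\pi(f(a)) = 0$, contradicting injectivity.

\vspace{0.1in}
Let $\varphi$ be a pure state with GNS data $(H,\xi)$, and put $L = \{a \mid a\xi = 0\}$. By Kadison's transitivity theorem, $\ker \varphi = L + L^*$, and each $\zeta \in H$ equals $a\xi$ for some $a$ with $\n{a} = \n{\zeta}$ (cf.\ \cite{Ped79} \S 3.13 and \cite{KR83} Theorem 5.4.5). Let $(u_\lambda)$ be an approximate unit of $L \cap L^*$ consisting of positive contractions. The elements $e_\lambda = 1 - u_\lambda$ are positive of norm $1$, and $a e_\lambda \to 0$ for $a \in L$. If $y$ lies in the span $Y$ of $B\pi(L)$ and $\pi(L^*)B$, then
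\[
1 \leq \n{\pi(e_\lambda^2)} \leq \n{\pi(e_\lambda)(1+y)\pi(e_\lambda)} + o(1) \leq \n{\pi}^2 \n{1+y} + o(1).
\]
Hence there is a functional $\psi$ on $B$ with $\psi(Y) = 0$, $\psi(1) = 1$ and $\n{\psi} \leq \n{\pi}^2$. Necessarily $\psi \circ \pi = \varphi$. The formula
\[
\langle \sigma(b) a\xi, a'\xi \rangle = \psi\bigl(\pi(a'^*) \, b \, \pi(a)\bigr)
\]
now defines an expectation on $H$ of norm $\leq \n{\pi}^4$.

\vspace{0.1in}
By the Krein--Milman theorem, any state $\omega$ is a weak-$*$ limit of vector states of vectors $\xi_i$ in finite direct sums of irreducible representations. These sums carry expectations $\sigma_i$ of norm $\leq \n{\pi}^4$. Taking the limit along an ultrafilter refining the net, put
\[
\langle \sigma(b) a\xi_\omega, a'\xi_\omega \rangle = \lim_i \langle \sigma_i(b) a\xi_i, a'\xi_i \rangle.
\]
The right hand side is bounded by $\n{\pi}^4 \n{b} \, \n{a\xi_\omega} \, \n{a'\xi_\omega}$. So this defines an expectation on the GNS space of $\omega$, with the same bound. It remains to take the direct sum over all $\omega$.
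\end{proof}

\begin{lmm}
\label{multiplicative}
If $\pi$ is an epimorphism, then every bounded $A$-linear map between Banach left $B$-modules is $B$-linear, and every expectation is multiplicative.
\end{lmm}

\begin{proof}
Let $f \colon M \to N$ be $A$-linear. The action of $B$ on $M \oplus N$ and its conjugate by $(m,n) \mapsto (m,n+f(m))$ agree on $A$. Hence they agree on $B$, which says that $f$ is $B$-linear.

\vspace{0.1in}
Let $\sigma$ be an expectation on $H$. Let $N$ be the space of bounded left $A$-linear maps $B \to H$, with the action $(bf)(b') = f(b'b)$. The maps $i \colon H \to N$, $\zeta \mapsto \sigma(\cdot)\zeta$ and $p \colon N \to H$, $f \mapsto f(1)$ are $A$-linear, and $pi = 1$. Since $ip$ is $B$-linear, we get $ip(b \, i\zeta) = b \, i\zeta$. Evaluation at $b'$ gives $\sigma(b')\sigma(b)\zeta = \sigma(b'b)\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncommutative}]
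Closed ideals of $A$ have approximate units of norm $\leq 1$, so (iv) implies (iii) by Lemma \ref{unit}. By the same lemma, the derived and non-derived Tate--\v{C}ech complexes are both quasi-isomorphic to the intersection of the kernels. Condition (iii) implies (ii) because $\otimes_A$ preserves cokernels. If (ii) holds and two homomorphisms $f,g$ from $B$ agree on $A$, then the map $b \otimes b' \mapsto f(b)g(b')$ shows that $f = g$. Thus (ii) implies (i).

\vspace{0.1in}
Assume (i). Replacing $A$ by $A/\ker \pi$, we may assume $\pi$ injective. By Lemmata \ref{expectation} and \ref{multiplicative}, the universal representation becomes a $B$-module through an expectation $\sigma$. Operators in the commutant $A'$ are $A$-linear and hence $B$-linear. Therefore $\sigma$ is a homomorphism $B \to A'' = A^{**}$, and $\sigma \circ \pi$ is the canonical isometry. In particular $\pi(A)$ is closed.

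\vspace{0.1in}
The dual $A^*$ is a left $B$-module by $(bf)(a) = \langle a\sigma(b), f \rangle$. Let $g \in B^*$ vanish on $\pi(A)$, and define $G \colon B \to A^*$ by $G(b)(a) = g(\pi(a)b)$. Then $G$ is $A$-linear and $G(1) = 0$. By Lemma \ref{multiplicative}, $G(b) = bG(1) = 0$ for all $b$, so $g = 0$. Thus $\pi(A)$ is dense, and (iv) follows.
\end{proof}

\subsection{Other coefficients}

From now on all algebras are commutative, and $k$ is again arbitrary.

\begin{crl}
\label{Banach targets}
For a homomorphism $\pi \colon \rC(X) \to B$ of commutative Banach $k$-algebras, the following are equivalent: $\pi$ is an epimorphism; $\pi$ is a homotopy epimorphism; $\pi$ induces an isomorphism $\rC(K) \cong B$ for a closed subset $K \subset X$.
\end{crl}

\begin{proof}
Put $A = \rC(X)$. Among commutative Banach algebras, being an epimorphism means $B \otimes_A B \cong B$. By Lemma \ref{unit}, it suffices to deduce the last condition from this one. For $k = \C$ we apply Theorem \ref{noncommutative}, and for $k = \R$ we complexify.

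\vspace{0.1in}
Let $k$ be non-Archimedean. For $b \in B$, we have $\n{b_x} = \inf_U \n{1_U b}$, where $U$ runs through the clopen neighbourhoods of $x$. Compactness and the ultrametric inequality give $\n{b} = \sup_x \n{b_x}$. Since $\n{1_x} \in \{0,1\}$, the set $K = \{x \mid B_x \neq 0\}$ is closed, and $\pi$ induces an isometry $\rC(K) \to B$.

\vspace{0.1in}
For $x \in K$, we have $b_x \otimes 1 = 1 \otimes b_x$ in $B_x \otimes_k B_x$. Projecting the first factor to $B_x/k$ and using \eqref{cross}, we find $b_x \in k$. So, given $\delta > 0$, every point of $X$ has a clopen neighbourhood $U$ and a $\lambda \in k$ with $\n{1_U(b - \lambda)} < \delta$. A finite clopen partition gives an $a \in A$ with $\n{b - \pi(a)} < \delta$. Hence the isometry is onto.
\end{proof}

\begin{rmk}
The proofs of Lemmata \ref{iteration} and \ref{unit} work over any Banach ring. So let $R$ be any non-zero commutative Banach ring, and $\Phi \colon Y \to X$ a continuous map of totally disconnected compact Hausdorff spaces. If $\Phi$ is injective, then $\rC(X,R) \to \rC(Y,R)$ is a strict surjection by \cite{BM21a}, and hence a homotopy epimorphism. Otherwise, two distinct evaluations on $\rC(Y,R)$ agree on $\rC(X,R)$, and it is not an epimorphism. By Lemma \ref{unit} (iv), finitely many closed subsets satisfy Tate's acyclicity, derived or not, exactly when they cover $X$. Thus, for totally disconnected spaces, these criteria of \cite{BM21a} and \cite{BM21b} need no hypothesis on $R$.
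\end{rmk}

\section{Derived covers versus topological covers}
\label{Covers}

Put $A = \rC(X)$. The \emph{support} of a derived localisation $E$ of $A$ is the set $\supp E$ of points $x$ with $E_x \neq 0$ in $\Der^-(k)$.

\begin{thm}
\label{support}
\begin{itemize}
\item[(i)] For every derived localisation $E$ of $A$, the set $K = \supp E$ is closed, and $\rC(K) \to E \Lt_A \rC(K)$ is an isomorphism.
\item[(ii)] A family of derived localisations is a derived cover if and only if finitely many of their supports cover $X$.
\item[(iii)] If $k$ is non-Archimedean, then every derived localisation $E$ is isomorphic to $\rC(\supp E)$.
\end{itemize}
\end{thm}

We need three lemmata. For a complex $E$ of Banach $A$-modules with a given cycle $e \in E^0$, let $\nu(x)$ be the distance from $e_x$ to $dE_x^{-1}$.

\begin{lmm}
\label{gap}
Let $E$ be a free model of a derived localisation. There is a $c > 0$ such that $\nu \geq c$ on $\supp E$ and $\nu = 0$ elsewhere. Moreover, $\supp E$ is closed.
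\end{lmm}

\begin{proof}
For $e' = e_x - dw$, the cycles $m(e' \otimes e')$, $m(e_x \otimes e_x)$ and $e_x$ differ by boundaries. Hence $\nu(x) \leq C \nu(x)^2$ with $C > 0$ independent of $x$. So $\nu(x) = 0$ or $\nu(x) \geq c := C^{-1}$. In the second case $e_x$ is not a boundary. In the first case, \eqref{basic} with $a = 1$ and Lemma \ref{iteration} show that $E_x$ is acyclic. Finally, $\nu$ is the infimum of the continuous functions $x \mapsto \n{(e - dw)_x}$ for $w \in E^{-1}$, so $\{\nu \geq c\}$ is closed.
\end{proof}

\begin{lmm}
\label{purity}
Let $E$ be any complex of Banach $A$-modules with a cycle $e \in E^0$ such that $\nu \geq c > 0$ on $X$. If $M \in \Der^-(A)$ and $M \Lt_A E = 0$, then $M = 0$.
\end{lmm}

\begin{proof}
Take a free model of $M$. Write $M^{n-1} = \ell(S,A)$ and $M^n = \ell(S',A)$, and let $(d_{\beta\alpha})$ be the matrix of $d \colon M^{n-1} \to M^n$. Let $N$ be the quotient of $E^0$ by the closure of $dE^{-1}$, and $\bar{e} \in N$ the image of $e$. Then $\n{\bar{e}_x} = \nu(x)$.

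\vspace{0.1in}
Let $z \in M^n$ be a non-zero cycle. We choose a primitive of $z \otimes e$ in the acyclic complex $M \otimes_A E$, and push it forward along the chain map $E \to N$. This gives $w \in \ell(S,N)$ with
\[
\sum_\alpha d_{\beta\alpha} w_\alpha = z_\beta \bar{e} \quad (\beta \in S'), \qquad \n{w} \leq C \n{z},
\]
where $C$ does not depend on $z$. Only countably many $w_\alpha$ are non-zero. For each $x$, we apply a functional given by (HB) for $\bar{e}_x \in N_x$ and the vectors $(w_\alpha)_x$. We obtain scalars $y^x_\alpha$ such that
\[
\sum_\alpha d_{\beta\alpha}(x) y_\alpha^x = z_\beta(x), \qquad |y_\alpha^x| \leq \frac{2}{c} \n{w_\alpha}.
\]

Let $(\varphi_j)$ be a finite partition of unity, consisting of characteristic functions in the non-Archimedean case, and choose $x_j \in \supp \varphi_j$. Put $y_\alpha = \sum_j \varphi_j y_\alpha^{x_j}$. The bound on $y_\alpha^x$ does not depend on $x$, so $y \in M^{n-1}$ and $\n{y} \leq 2C\n{z}/c$. For $f \in A$, let $\osc(f)$ be the maximum of $|f(x) - f(x_j)|$ over all $j$ and $x \in \supp \varphi_j$. Then
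\[
\n{dy - z} \leq \frac{2}{c} \sum_{\alpha,\beta} r_\beta \osc(d_{\beta\alpha}) \n{w_\alpha} + \sum_\beta r_\beta \osc(z_\beta).
\]
Both sums converge with $2\n{\cdot}$ in place of $\osc$, because $d$ is bounded. Any finite number of their terms can be made arbitrarily small by the choice of the partition. So we can arrange $\n{dy - z} \leq \frac{1}{2}\n{z}$, and Lemma \ref{iteration} applies.
\end{proof}

\begin{lmm}
\label{uniform}
Let $E$ be a free model of a derived localisation. There is a constant $C$ such that for every $x \notin \supp E$, we have $e_x = dw$ for some $w \in E_x^{-1}$ with $\n{w} \leq C$.
\end{lmm}

\begin{proof}
Take for $J$ the shifted mapping cone of $\eta$, so that $J^0 = A \oplus E^{-1}$. It suffices to find a cycle $z \in J_x^0$ with $\epsilon(z) = 1$ and norm bounded independently of $x$. Since $E_x$ is acyclic, $\epsilon \colon J_x \to k$ is a homotopy equivalence. So such cycles exist, and they differ by boundaries. Let $q \colon J_x^0 \to N$ be the quotient by the closure of the boundaries. The number $\lambda = \n{q(z)}$ is positive, and we may choose $z$ with $\n{z} \leq 2\lambda$.

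\vspace{0.1in}
The homotopy equivalence $\epsilon \otimes \epsilon$ takes the value $1$ on both $\Delta z$ and $z \otimes z$, so these cycles differ by a boundary. Apply the chain map $q \otimes q \colon J_x \otimes_k J_x \to N \otimes_k N$. By \eqref{cross},
\[
\tfrac{1}{4} \lambda^2 \leq \n{q(z) \otimes q(z)} \leq \n{\Delta z} \leq 2 \lambda \n{\Delta^0},
\]
where $\Delta^0$ is the component of degree $0$. Hence $\n{z} \leq 16 \n{\Delta^0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
The set $K$ is closed by Lemma \ref{gap}. After base change to $\rC(K)$, the same lemma shows that $E$ satisfies the hypothesis of Lemma \ref{purity}. Since $J \Lt_A E = 0$, we obtain $J \Lt_A \rC(K) = 0$. This is (i).

\vspace{0.1in}
Let $E_1,\dots,E_n$ have supports $K_1,\dots,K_n$. By (i), $J_i \cong J_i \Lt_A I_{K_i}$. If the $K_i$ cover $X$, then the tensor product of the $I_{K_i}$ vanishes by Lemma \ref{unit}, and hence so does that of the $J_i$. If $x$ lies in no $K_i$, then $(J_i)_x \cong k$ for all $i$, and the tensor product of the $J_i$ has a non-zero fibre. This proves (ii).

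\vspace{0.1in}
For (iii), by (i) and \eqref{compare} it suffices to show that $I_K E$ is acyclic. Let $z \in I_K E^n$ be a non-zero cycle. For $x \notin K$, Lemma \ref{uniform} and \eqref{basic} give $z_x = dy^x$ with $\n{y^x} \leq C_n \n{z}$, where $C_n$ depends only on $n$. For $x \in K$ we have $z_x = 0$, and we put $y^x = 0$. Regard $y^x$ as an element of $E^{n-1}$ with constant coordinates. Each $x$ has a clopen neighbourhood $U$ with $\n{1_U(z - dy^x)} \leq \frac{1}{2}\n{z}$, and we take $U$ disjoint from $K$ if $x \notin K$. Refine these to a finite clopen partition $(U_j)$ and put $y = \sum_j 1_{U_j} y^{x_j} \in I_K E^{n-1}$. The ultrametric inequality gives $\n{y} \leq C_n \n{z}$ and $\n{z - dy} \leq \frac{1}{2}\n{z}$. We conclude by Lemma \ref{iteration}.
\end{proof}

\section{Archimedean localisations versus closed immersions}
\label{Archimedean}

In this section $k$ is $\R$ or $\C$, and $A = \rC(X)$. For a derived localisation $E$, let $\fa(E)$ be the kernel of $A \to \rH^0(E)$. We call $E$ a \emph{derived closed immersion} if $\rH^n(E) = 0$ for $n > 0$ and $A \to \rH^0(E)$ is surjective. Equivalently, $J \in \Der^{\leq 0}$.

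\subsection{Classification of derived closed immersions}

For an open $U \subset X$, put $A_U = I_{X \setminus U}$. Let $\cU$ be a set of open subsets, with an auxiliary total order. For a finite $\sigma \subset \cU$, let $U_\sigma$ be the intersection of its members, with $U_\emptyset = X$. Let $\xi_\sigma$ be the ordered product of exterior variables $\xi_U$ of degree $-1$, for $U \in \sigma$. We define the \emph{$\ell^1$-Koszul complex} $E_\cU$ by
\[
E_\cU^{-n} = \Bigl\{ \sum_{|\sigma| = n} f_\sigma \xi_\sigma \Bigm| f_\sigma \in A_{U_\sigma}, \ \sum_\sigma \n{f_\sigma} < \infty \Bigr\}, \qquad d\xi_U = 1.
\]
It is a commutative dg Banach $A$-algebra with $E_\cU^0 = A$. Its cohomology in degree $0$ is $A/\fa_\cU$, where
\[
\fa_\cU = \Bigl\{ \sum_{U \in \cU} f_U \Bigm| f_U \in A_U, \ \sum_U \n{f_U} < \infty \Bigr\}.
\]

\begin{thm}
\label{classification}
\begin{itemize}
\item[(i)] The morphism $A \to E_\cU$ is a homotopy epimorphism and a derived closed immersion. Its support is $X \setminus \bigcup \cU$.
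\item[(ii)] Every derived closed immersion is isomorphic to $E_\cU$ for some $\cU$.
\item[(iii)] We have $E_\cU \cong E_\cV$ if and only if $\fa_\cU = \fa_\cV$.
\item[(iv)] An arbitrary derived localisation $E$ is isomorphic to $\rC(\supp E)$ if and only if the ideal $\fa(E)$ is closed.
\end{itemize}
\end{thm}

Let $J_\cU$ be the fibre of $A \to E_\cU$. By Lemma \ref{unit} (ii), any $\ell^1$-sum of ideals $A_U$ is flat. Hence $J_\cU \Lt_A M$ is the total complex of a double complex whose columns are the $\ell^1$-sums of the complexes $A_{U_\sigma} M$ over $|\sigma| = n$, for $n \geq 1$. To prove that it vanishes, it suffices to show that these complexes are acyclic with constants independent of $\sigma$.

\begin{lmm}
\label{order}
If $E$ is a derived localisation and $\fa_\cU \subset \fa(E)$, then $J_\cU \Lt_A E = 0$.
\end{lmm}

\begin{proof}
Take a free model of $E$. The Banach space of pairs $(v,w) \in E_\cU^{-1} \oplus E^{-1}$ with $(dv)e = dw$ projects onto $E_\cU^{-1}$. By the open mapping theorem, there is a $C$ such that for all $U \in \cU$ and $u \in A_U$, we have $ue = dw$ with $\n{w} \leq C\n{u}$. Let $V$ be an open subset of some $U \in \cU$, and $y$ a cycle of $A_V E$. Choose $u \in A_V$ with $\n{u} \leq 1$ and $\n{y - u^2 y} \leq \frac{1}{2}\n{y}$. By \eqref{basic},
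\[
u^2 y = d\bigl(u \, m(w \otimes y) + u^2 h y\bigr).
\]
Lemma \ref{iteration} shows that $A_V E$ is acyclic, with constants independent of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
If $V \subset U \in \cU$, then multiplication by $\xi_U$ is a contracting homotopy of $A_V E_\cU$ of norm $\leq 1$. Hence $J_\cU \Lt_A E_\cU = 0$, and $(E_\cU)_x$ is acyclic for $x \in \bigcup \cU$. For all other $x$, we have $(E_\cU)_x = k$. This proves (i). Since $\fa(E_\cU) = \fa_\cU$, the assertion (iii) follows from Lemma \ref{order} and \eqref{compare}.

\vspace{0.1in}
We prove (ii). Take a free model of $J$ in degrees $\leq 0$, and write $J^0 = \ell(S,A)$. The images $g_\alpha$ of the basis vectors under $\epsilon$ form a bounded family, and $\epsilon(J^0) = \fa(E)$. For $y \in J^0$, write $\Delta y = (y_\alpha) \in \ell(S,J^0)$. There are a constant $C > 0$ and a bounded map $h' \colon J^0 \to J^{-1}$ with
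\[
y = \sum_\alpha g_\alpha y_\alpha + dh'y, \qquad \sum_\alpha \n{y_\alpha} \leq C \n{y}.
\]
Put $\delta = 1/(2C)$, $U_\alpha = \{|g_\alpha| > \delta\}$ and $\cU = \{U_\alpha \mid \alpha \in S\}$. Every $f \in A_{U_\alpha}$ equals $(f/g_\alpha) g_\alpha$, with $\n{f/g_\alpha} \leq \n{f}/\delta$. Thus $\fa_\cU \subset \fa(E)$, and $J_\cU \Lt_A E = 0$ by Lemma \ref{order}.

\vspace{0.1in}
It remains to show that $M = J \otimes_A E_\cU$ is acyclic. Radial truncation gives $g_\alpha = g_\alpha' + g_\alpha''$ with $g_\alpha' \in A_{U_\alpha}$, $\n{g_\alpha'} \leq \n{g_\alpha}$ and $\n{g_\alpha''} \leq \delta$. In $M^0 = J^0$, we have
\[
y = d\Bigl(h'y + \sum_\alpha y_\alpha \otimes g_\alpha' \xi_{U_\alpha}\Bigr) + \sum_\alpha g_\alpha'' y_\alpha,
\]
and the last sum has norm $\leq \frac{1}{2}\n{y}$. By Lemma \ref{iteration}, $M \in \Der^{\leq -1}$. But $M \cong M \Lt_A M$, since both $J$ and $E_\cU$ have this property. Hence $M \in \Der^{\leq -n}$ for all $n$, i.e.\ $M = 0$. Now \eqref{compare} gives (ii).

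\vspace{0.1in}
We prove (iv). Take a free model of $E$ and put $K = \supp E$. By Lemma \ref{gap}, $\fa(E) \subset I_K$. Let $x \notin K$, and choose $w \in E^{-1}$ with $(e - dw)_x = 0$. The image of $e - dw$ in $E^0/I_F E^0$ is as small as we like for a small closed neighbourhood $F$ of $x$. By \eqref{basic} and Lemma \ref{iteration}, $E/I_F E$ is then exact in degree $0$. So $e - dw' \in I_F E^0$ for some $w'$, and every function supported in $F$ lies in $\fa(E)$. Therefore the closure of $\fa(E)$ is $I_K$. If $\fa(E)$ is closed, then Lemma \ref{order} for $\cU = \{X \setminus K\}$ gives $I_K \Lt_A E = 0$. Theorem \ref{support} (i) and \eqref{compare} then give $E \cong \rC(K)$. The converse is clear.
\end{proof}

\begin{exm}
Let $X = \N \cup \{\infty\}$, and let $\cU$ consist of the singletons in $\N$. Then $E_\cU$ is the inclusion $\ell^1 \to c$, placed in degrees $-1$ and $0$. Its support is the point $\infty$, but its cohomology $c/\ell^1$ is infinite dimensional.
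\end{exm}

\begin{crl}
\label{many}
If $X$ is finite, every derived localisation of $A$ is of the form $\rC(K)$. If $X$ is infinite, there are $2^{\aleph_0}$ pairwise non-isomorphic homotopy epimorphisms $A \to E_\cU$ with a common support, none of which is of this form.
\end{crl}

\begin{proof}
The finite case follows from Theorem \ref{classification} (iv). If $X$ is infinite, choose pairwise disjoint non-empty open sets $V_{n,i}$ for $1 \leq i \leq n < \infty$. Choose points $x_{n,i}$ and functions $f_{n,i} \in A_{V_{n,i}}$ with $f_{n,i}(x_{n,i}) = \n{f_{n,i}} = 1$. For a set $T$ of positive integers, let $\cU_T$ consist of all the $V_{n,i}$ and of the unions $\bigcup_i V_{n,i}$ for $n \in T$. The support does not depend on $T$.

\vspace{0.1in}
Give $\fa_{\cU_T}$ its quotient norm. The norm of $\sum_i f_{n,i}$ is $\leq 1$ if $n \in T$. It is $\geq n$ if $n \notin T$, because each member of $\cU_T$ then contains at most one of $x_{n,1},\dots,x_{n,n}$. By the closed graph theorem, $\fa_{\cU_T} \neq \fa_{\cU_{T'}}$ whenever $T \setminus T'$ is infinite. An almost disjoint family of $2^{\aleph_0}$ infinite sets $T$ therefore gives pairwise non-isomorphic localisations. At most one of them is of the form $\rC(K)$.
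\end{proof}

\subsection{A localisation which is not surjective}

We now show that the list in Theorem \ref{classification} does not exhaust the derived localisations.

\begin{thm}
\label{nonclosed}
If $X$ contains a Cantor set, then $A$ has a derived localisation $E \in \Der^{\leq 0}$ such that $A \to \rH^0(E)$ is not surjective.
\end{thm}

We first reduce the problem to a computation in two degrees. The tower in the following proof is the one used in \cite{HS24}.

\begin{lmm}
\label{tower}
Let $\eta \colon A \to B$ be a morphism with $B \in \Der^{\leq 0}$. Suppose that $\eta \Lt_A B$ has a left inverse and is surjective on $\rH^0$, and that $\rH^{-1}(B \Lt_A B) = 0$. Then there is a derived localisation $E \in \Der^{\leq 0}$ with $\rH^0(E) \cong \rH^0(B)$ under $A$.
\end{lmm}

\begin{proof}
Let $J$ be the fibre of $\eta$, and $J_n$ its $n$-th derived tensor power. We have $B \Lt_A B \cong B \oplus (J \Lt_A B)[1]$, so $J \Lt_A B \in \Der^{\leq -1}$. The cone of the natural map $J_{n+1} \to J_n$ is $J_n \Lt_A B$. For $n \geq 1$, it is a retract of the $n$-th power of $J \Lt_A B$, and hence lies in $\Der^{\leq -n}$.

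\vspace{0.1in}
Choose free models inductively, taking for $J_{n+1}$ the mapping fibre of a chain map from $J_n$ to a free model of this cone in degrees $\leq -n$. The resulting tower is eventually constant in each degree. Its limit $J_\infty$ is a complex of free modules, and the cone $Q_n$ of $J_\infty \to J_n$ lies in $\Der^{\leq -n}$. In particular, $J_\infty \in \Der^{\leq 1}$, because $J \in \Der^{\leq 1}$. Also $J_\infty \Lt_A B \in \Der^{\leq 1-n}$ for every $n$, so this object vanishes. Hence $J_n \to A$ becomes an isomorphism after tensoring with $J_\infty$.

\vspace{0.1in}
Let $E$ be the cone of $J_\infty \to A$. Then $J_\infty \Lt_A E \cong J_\infty \Lt_A Q_n \in \Der^{\leq 1-n}$ for every $n$, so $E$ is a derived localisation. The cone of $E \to B$ is $Q_1[1] \in \Der^{\leq -2}$, which gives the remaining claims.
\end{proof}

We construct $B$ in the form $R/\fb$, where $R$ is generated by idempotents $Y_w$ and $\fb$ is a non-closed ideal. Modulo $\fb$, each $Y_w$ will be an average of elements supported on small clopen sets, on each of which $Y_w$ equals $1$. This forces $Y_w \otimes 1 = 1 \otimes Y_w$, in the manner of Isbell's zigzags \cite{Isb66}.

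\vspace{0.1in}
We build a countable set $\Gamma$ in stages, starting from the positive integers, which we call \emph{roots}. The other elements come in finite \emph{blocks} $\Gamma_w$, indexed by certain non-empty finite sets $w$ of earlier elements. A finite subset $v$ is \emph{saturated} if $v \cap \Gamma_w \neq \emptyset$ implies $w \subset v$. Every non-empty saturated set contains a root. At each stage, for every non-empty saturated $w$ which has no block yet, we adjoin a block $\Gamma_w$ of $n 3^n$ new elements, where $n$ is the largest root in $w$. The set $\Lambda$ of all saturated subsets of $\Gamma$ is closed under finite unions.

\vspace{0.1in}
Until the proof of Theorem \ref{nonclosed}, let $X$ be the Cantor set $\{0,1\}^\Gamma$, with coordinate functions $x_\gamma \in A$. Let $R = \ell(\Lambda,A)$, with basis $(Y_v)$ and product $Y_v Y_w = Y_{v \cup w}$. For a non-empty $w \in \Lambda$, we compute in the algebra $Y_w R$, whose unit is $Y_w$. Put
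\[
Z_\gamma = x_\gamma Y_{w \cup \{\gamma\}} \quad (\gamma \in \Gamma_w), \qquad r_w = Y_w - \avg_{\gamma \in \Gamma_w} Z_\gamma,
\]
where $\avg$ denotes the arithmetic mean. The $Z_\gamma$ are idempotents, so for $t \geq 0$ and $p = 1 - e^{-t/|\Gamma_w|}$,
\begin{equation}
\label{random}
\exp(-t r_w) = \prod_{\gamma \in \Gamma_w} \bigl((1-p) Y_w + p Z_\gamma\bigr) = \bE \prod_{\gamma \in \sigma} Z_\gamma.
\end{equation}
Here $\sigma \subset \Gamma_w$ is a random set containing each $\gamma$ independently with probability $p$. In particular, $\n{\exp(-t r_w)} \leq 1$. For $j \in \Z$, put
\[
\psi_{w,j} = \int_0^\infty e^{-t} \exp(-6^j t r_w) \, dt = (Y_w + 6^j r_w)^{-1}, \qquad g_{w,j} = \psi_{w,j} - \psi_{w,j+1}.
\]
Then $\n{\psi_{w,j}} \leq 1$, and the $g_{w,j}$ form a decomposition of Littlewood--Paley type. Consider the bounded family of \emph{generators}
\[
x_\gamma (1 - Y_w), \quad g_{w,j} \qquad (\emptyset \neq w \in \Lambda, \ \gamma \in \Gamma_w, \ j \in \Z).
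\]
Let $\fb$ be the set of sums $\sum c_\rho \rho$ over the generators $\rho$, with $c_\rho \in R$ and $\sum \n{c_\rho} < \infty$. It is a Banach $R$-module for the quotient norm $\n{\cdot}_\fb$.

\begin{lmm}
\label{idempotent ideal}
The multiplication $\fb \otimes_k \fb \to \fb$ is surjective, and $\n{r_w}_\fb \leq 8$ for all $w$.
\end{lmm}

\begin{proof}
We omit $w$ and write $1$ for $Y_w$. We have $1 - \psi_j = 6^j r \psi_j$ and $g_j = 5 \cdot 6^j r \psi_j \psi_{j+1}$. Thus $r = \frac{1}{5}(1+r)(1+6r) g_0$, and $\n{r} \leq 2$ gives the second claim. The same formulae give
\[
g_j (1 - \psi_{j-1}) = \tfrac{1}{6} (1 - \psi_{j+1}) g_{j-1}, \qquad g_j \psi_{j+2} = \tfrac{1}{6} \psi_j g_{j+1}.
\]
Since $1 = (g_{j-1} + g_j + g_{j+1}) + (1 - \psi_{j-1}) + \psi_{j+2}$, we obtain
\[
\n{g_j - g_j(g_{j-1} + g_j + g_{j+1})}_\fb \leq \tfrac{2}{6} + \tfrac{1}{6} = \tfrac{1}{2}.
\]
The other generators are idempotents. So every generator is within $\frac{1}{2}$ of the image of a tensor of norm $\leq 3$, and successive approximation gives the surjectivity.
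\end{proof}

\begin{lmm}
\label{not onto}
We have $R \neq A + \fb$.
\end{lmm}

\begin{proof}
Fix a root $n$. We construct a functional $T$ on $R$ which is small on $\fb$. Call $v \in \Lambda$ \emph{admissible} if it contains no root other than $n$. Put
\[
\chi(s) = \max\Bigl\{0, \, 1 - \frac{\log(1+s)}{n}\Bigr\}, \qquad c(v) = \prod_w \chi(|v \cap \Gamma_w|)
\]
for admissible $v$, and $c(v) = 0$ for the other $v$. If $c(v) \neq 0$, then $|v \cap \Gamma_w| < 3^n$ for all $w$, and we define a probability measure $\mu_v$ on $X$ as follows. Independently for each non-empty admissible $w$, the set $\{\gamma \in \Gamma_w \mid x_\gamma = 1\}$ is uniformly distributed among the subsets of size $3^n$ containing $v \cap \Gamma_w$. All other coordinates are $0$. Then
\begin{equation}
\label{rare}
\mu_v(x_\gamma = 1) \leq 1/n \qquad (\gamma \notin v).
\end{equation}
Define $T(aY_v) = c(v) \int a \, d\mu_v$, read as $0$ if $c(v) = 0$. Then $\n{T} \leq 1$. We claim that
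\begin{equation}
\label{small}
|T(b)| \leq \frac{2}{n} \n{b}_\fb \qquad (b \in \fb).
\end{equation}
It suffices to show $|T(\rho \, aY_v)| \leq 2/n$ for every generator $\rho$, every $v \in \Lambda$ and every $a \in A$ with $\n{a} \leq 1$.

\vspace{0.1in}
First let $\rho = x_\gamma(1 - Y_w)$. If $\gamma \in v$, then $w \subset v$ and $\rho Y_v = 0$. Otherwise $\gamma \notin v \cup w$, and \eqref{rare} for $v$ and $v \cup w$ gives the bound.

\vspace{0.1in}
Secondly let $\rho = g_{w,j}$. We may assume $w \subset v$. We may also assume $c(v) \neq 0$, since otherwise $c$ vanishes on all supersets of $v$. Put $s = |v \cap \Gamma_w|$, and let $c'$ be the product defining $c(v)$ with the factor for $w$ omitted. By symmetry, the average of $\mu_{v \cup \tau}$ over the subsets $\tau \subset \Gamma_w \setminus v$ of a fixed size $< 3^n - s$ is $\mu_v$. Moreover, $x_\gamma = 1$ holds $\mu_{v \cup \sigma}$-almost everywhere for $\gamma \in \sigma$. Hence \eqref{random} gives
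\[
T\bigl(\exp(-t r_w) \, aY_v\bigr) = c' \cdot \bE \, \chi(s + |\sigma \setminus v|) \cdot \int a \, d\mu_v.
\]
The random set for the time $6t$ is the union of six independent copies $\sigma_1,\dots,\sigma_6$ of that for the time $t$. Put $\beta_i = |\sigma_i \setminus v|$. For $t > 0$, these variables are binomial with parameters $(N,p)$, where $N = |\Gamma_w| - s$. So $\bE \beta_i = Np$ and $\bE (1+\beta_1)^{-1} \leq 1/((N+1)p)$. By Jensen's inequality,
\[
\bigl|T\bigl((\exp(-t r_w) - \exp(-6t r_w)) \, aY_v\bigr)\bigr| \leq \frac{1}{n} \, \bE \log\Bigl(1 + \frac{\beta_2 + \cdots + \beta_6}{1 + \beta_1}\Bigr) \leq \frac{\log 6}{n}.
\]
Since $g_{w,j}$ is an average of such differences and $\log 6 < 2$, this proves \eqref{small}.

\vspace{0.1in}
Suppose $R = A + \fb$. By the open mapping theorem, there is a $C$ such that every $Y_v$ equals $a_v + b_v$ with $\n{a_v} \leq C$ and $\n{b_v}_\fb \leq C$. For $w = \{n\}$, we have
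\[
Y_w = r_w + \avg_{\gamma \in \Gamma_w} x_\gamma b_{w \cup \{\gamma\}} + \avg_{\gamma \in \Gamma_w} x_\gamma a_{w \cup \{\gamma\}}.
\]
Apply $T$, using \eqref{small} for the first two terms and \eqref{rare} with $v = \emptyset$ for the third. We get $1 = T(Y_w) \leq (16 + 3C)/n$, which is false for large $n$.
\end{proof}

Put $R_2 = R \otimes_A R$. Since $R$ is free, $\fb_1 = \fb \otimes_A R$ and $\fb_2 = R \otimes_A \fb$ embed in $R_2$ as ideals. Let $\fp$ be the image of $\fb \otimes_A \fb$ in $R_2$ with the quotient norm, and put $\fc = \fb_1 \cap \fb_2$ with the maximum of the two norms. These are Banach $R_2$-modules, $\fp \subset \fc$, and the product $\fb_1 \times \fb_2 \to \fp$ is bounded.

\begin{lmm}
\label{Tor}
We have $R_2 = 1 \otimes R + \fb_1 + \fb_2$ and $\fc = \fp$.
\end{lmm}

\begin{proof}
For a non-empty $w \in \Lambda$,
\[
Y_w \otimes (1 - Y_w) = r_w \otimes (1 - Y_w) + \avg_{\gamma \in \Gamma_w} Y_{w \cup \{\gamma\}} \otimes x_\gamma (1 - Y_w).
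\]
By this identity and its mirror image, $D_w = Y_w \otimes 1 - 1 \otimes Y_w$ can be written as $p_w + q_w$, with $(p_w)$ bounded in $\fb_1$ and $(q_w)$ bounded in $\fb_2$. This proves the first claim. It also shows that multiplication by $D_w$ maps $\fc$ to $\fp$, with a bound independent of $w$. Since $D_w^3 = D_w$, we may assume $p_w = p_w D_w^2$. We put $p_\emptyset = q_\emptyset = 0$.

\vspace{0.1in}
Let $\partial \colon R \to \fb_1$ be the bounded $A$-linear map with $\partial Y_w = p_w$. Then $y \mapsto y \otimes 1 - 1 \otimes y - \partial y$ is a bounded map $R \to \fb_2$. Put
\[
\delta(y,y') = \partial(yy') - (y \otimes 1) \partial y' - (1 \otimes y') \partial y.
\]
The identity $D_{v \cup w} = (Y_v \otimes 1) D_w + (1 \otimes Y_w) D_v$ shows that the elements $\delta(Y_v,Y_w)$ are bounded in $\fc$. It also shows that $\delta(Y_v,Y_w)$ is annihilated by $(1 - D_v^2)(1 - D_w^2)$. So $\delta(Y_v,Y_w)$ is unchanged by multiplication by $D_v^2 + D_w^2 - D_v^2 D_w^2$, and these elements are bounded in $\fp$. Hence $\delta$ is a bounded bilinear map $R \times R \to \fp$.

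\vspace{0.1in}
For $b,b' \in \fb$, we obtain the following congruences modulo $\fp$, with errors of norm $O(\n{b}_\fb \n{b'}_\fb)$:
\[
\partial(bb') \equiv (b \otimes 1) \partial b' \equiv (b \otimes 1)(b' \otimes 1 - 1 \otimes b') \equiv bb' \otimes 1.
\]
By Lemma \ref{idempotent ideal}, $b \mapsto \partial b - b \otimes 1$ is therefore a bounded map $\fb \to \fp$. Define $\theta \colon R_2 \to \fb_1$ by $\theta(y \otimes y') = (1 \otimes y') \partial y$. We have just shown that $\theta(z) - z \in \fp$ for $z \in \fb_1$, and clearly $\theta(z) \in \fp$ for $z \in \fb_2$. Thus $\fc \subset \fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonclosed}]
First let $X = \{0,1\}^\Gamma$. Let $B$ be the complex $\fb \to R$ in degrees $-1$ and $0$. It is a dg algebra, so $\eta \Lt_A B$ has a left inverse. Replacing $\fb$ by a free resolution in one factor, and using that $R$ is free, we find
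\[
\rH^0(B \Lt_A B) = R_2/(\fb_1 + \fb_2), \qquad \rH^{-1}(B \Lt_A B) = \fc/\fp.
\]
By Lemma \ref{Tor}, the hypotheses of Lemma \ref{tower} hold. We obtain a derived localisation $E \in \Der^{\leq 0}$ with $\rH^0(E) = R/\fb$. By Lemma \ref{not onto}, $A \to \rH^0(E)$ is not surjective.

\vspace{0.1in}
Now let $X$ contain a Cantor set $X'$, and let $E$ be the localisation just constructed over $\rC(X')$. Free $\rC(X')$-modules are flat over $A$ by Lemma \ref{unit}, and their tensor products over $A$ and over $\rC(X')$ agree. So $E$ is also a derived localisation of $A$, with the same cohomology.
\end{proof}

\section{Application to descent}
\label{Descent}

Let $k$ be arbitrary again, and put $A = \rC(X)$. For a commutative Banach $A$-algebra $\pi \colon A \to B$, let $\mathbb{L}\pi^* \colon \Der^-(A) \to \Der^-(B)$ be the derived extension of scalars. For non-derived descent over $\R$ and $\C$, see the criterion of B.\ Mesablishvili \cite{Mes17}.

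\begin{thm}
\label{descent}
\begin{itemize}
\item[(i)] The functor $\mathbb{L}\pi^*$ is conservative if and only if $\pi$ is injective.
\item[(ii)] If $B = \prod_{i=1}^n \rC(K_i)$ for closed subsets $K_i \subset X$, then $\mathbb{L}\pi^*$ is faithful if and only if the interiors of the $K_i$ cover $X$.
\end{itemize}
\end{thm}

\begin{proof}
If $\pi(a) = 0$ and $a(x) \neq 0$, then $B_x = 0$, so $\mathbb{L}\pi^*$ kills $A/\fm_x$. Conversely, let $\pi$ be injective. If $B_x = 0$, then $\n{\pi(1-u)} < 1$ for some $u \in A$ vanishing near $x$. A non-zero $f \in A$ with $fu = 0$ then satisfies $\pi(f) = \pi(f)\pi(1-u)^j \to 0$, a contradiction. So $B_x \neq 0$ and $\n{1_x} \geq 1$ for all $x$. Lemma \ref{purity}, applied to mapping cones, gives (i).

\vspace{0.1in}
Let $\epsilon \colon J \to A$ be the fibre of $\pi$. Since $\mathbb{L}\pi^*(\pi)$ is split by the multiplication, $\mathbb{L}\pi^*(\epsilon) = 0$. If $\mathbb{L}\pi^*$ is faithful, then $\epsilon = 0$, so $\pi$ has an $A$-linear retraction. The images $f_i \in A$ of the units of the factors $\rC(K_i)$ satisfy $\sum f_i = 1$ and $I_{K_i} f_i = 0$. Hence the open sets $\{f_i \neq 0\} \subset K_i$ cover $X$. Conversely, a partition of unity $(f_i)$ subordinate to the interiors gives the retraction $(b_i) \mapsto \sum f_i b_i$. Then $M \to B \Lt_A M$ is naturally a split monomorphism, and $\mathbb{L}\pi^*$ is faithful.
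\end{proof}

\begin{rmk}
Part (i) extends the conservativity statement of \cite{BM21a} from finite closed covers to all injective homomorphisms. The descent theorem in the arXiv version of that paper also asserts that $\mathbb{L}\pi^*$ is faithful for every finite closed cover. It deduces effective descent in the triangulated category from this by \cite{Bal12} Corollary 3.1. By part (ii), these two assertions require the interiors to cover $X$. For example, they fail for $[0,2] = [0,1] \cup [1,2]$, where the class of the non-split extension
\[
0 \to \rC([0,2]) \to \rC([0,1]) \times \rC([1,2]) \to \rC(\{1\}) \to 0
\]
is killed by $\mathbb{L}\pi^*$. None of our proofs uses that theorem.
\end{rmk}

\end{document}
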